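\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
\textbf{STEINER NETWORKS IN STRICTLY CONVEX DOMAINS:\\
A SHORT PROOF OF FREIRE'S THEOREM}\\
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{.5cm}
\begin{center}ABSTRACT\end{center}
Freire showed that a Steiner network meeting a strictly convex curve
orthogonally is a chord or has one of three shapes, and gave
existence criteria and examples of nonexistence for each shape. We
give a short, self-contained proof. It also relaxes the curvature
pinching needed for existence, from $1.866\ldots$ to $7$ for trees
and from $1.188\ldots$ to $4$ for hexagonal cells.
\vspace{.8cm}

\textbf{0. Introduction.}

Networks of curves moving by curvature model the interfaces between
phases of a material (\cite{BR}, \cite{MNT}). If the endpoints slide
freely on the boundary $\mathcal C$ of a bounded planar domain $D$,
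the equilibria are the \emph{Steiner networks}. These are finite
embedded graphs with straight edges, whose vertices in $D$
(\emph{junctions}) are trivalent with angles $2\pi/3$, and which meet
$\mathcal C$ only at univalent vertices (\emph{feet}), at right
angles. An edge ending at a foot is a \emph{leg}. Four examples are
the \emph{critical chord} (one edge), the \emph{triode} (one
junction), the \emph{double triode} (two adjacent junctions) and the
\emph{hexagonal cell} (a convex equiangular hexagon with six legs).
\vspace{.2cm}

It was shown in \cite{Tab} that a smooth convex curve has three
concurrent normals at mutual angles $2\pi/3$; see \cite{CL} for
extensions. Their common point need not lie in $D$, however, and
\cite{Fr} discovered domains with no triode at all, as part of a
general study of the strictly convex case. More recently, \cite{Sc}
found triodes in balls of any dimension with nearly euclidean
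metrics. We know of no proof of Freire's results other than the
original one.
\vspace{.2cm}

The theorem below collects the results stated in the introduction of
\cite{Fr}. Curves are closed and strictly convex, and have no corners
unless we say so. We write $p$ for the support function. When $p$ is
piecewise $C^2$, $r=p+p''$ is the radius of curvature, with infimum
$r_{\min}$ and supremum $r_{\max}$. A curve is \emph{smooth} if
$p\in C^2$ and $r>0$. It has \emph{constant height} if all its
circumscribed equilateral triangles are congruent. A property holds
\emph{stably} if it holds for all curves with support function
$C^1$-close to $p$; this implies the $C^2$ stability of \cite{Fr}.
\vspace{.2cm}

\textbf{Theorem.} {\itshape
\textup{(A)} A Steiner network in a strictly convex domain is
connected, and is a critical chord, a triode, a double triode or a
hexagonal cell.

\textup{(B)} If $r_{\max}\le 7r_{\min}$, then $\mathcal C$ stably
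supports at least two triodes. If moreover $\mathcal C$ has exactly
two critical chords, and the smaller angle between them exceeds
$\pi/3$, it stably supports a double triode. If
$r_{\max}\le 4r_{\min}$, it stably supports at least two
one-parameter families of hexagonal cells. Without the curvature
hypotheses, and even if $\mathcal C$ has corners, these conclusions
hold for all sufficiently distant outer parallel curves.

\textup{(C)} Let $\mathcal C_0$ be smooth and of constant height, and
suppose the normals at the contact points of some circumscribed
equilateral triangle meet outside $\mathcal C_0$. Then $\mathcal C_0$
is a limit of smooth curves which stably support triodes, and also of
smooth curves which stably support neither triodes nor hexagonal
cells.

\textup{(D)} A smooth curve of constant width is a limit of smooth
curves for which, stably, all sufficiently distant outer parallel
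curves support double triodes. It is also a limit of smooth curves
for which, stably, neither the curve nor any outer parallel curve
supports one.}
\vspace{.2cm}

The approximating support functions in (C) and (D) have the form
$p_0+\epsilon f$ with $f\in C^\infty$, so they converge in $C^k$
whenever $p_0\in C^k$. In \cite{Fr}, (A) is Proposition 2.1; (B)
corresponds to Propositions 3.2, 4.3, 5.8, Remark 4.1 and Corollary
5.3; (C) to Corollaries 3.5 and 5.10; and (D) to Proposition 4.4. The
pinching constants there are $1+\sqrt3/2$ and $1.188\ldots$, and
hexagonal cells are excluded in (C) under an additional hypothesis.
We do not revisit the supplementary results of \cite{Fr}, such as
those for curves with reflection symmetry.
\vspace{.2cm}

The proof is shorter for four reasons. The classification
(\emph{Section 2}) comes from an angle count on each face, in place
of an analysis of chains of edges. Next, a network whose edges have
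positive length is automatically inside the domain (\emph{Section
1}), so we never estimate where a normal leaves $D$. Third, the edge
lengths of a hexagonal cell solve one cyclic linear system
(\emph{Section 5}); this replaces a configuration of 24 points,
degenerate five-vertex cells and a table of twelve cases. Finally, a
single `sawtooth' perturbation (\emph{Section 3}) forces every triode
and every cell to have a foot in a prescribed arc, which gives all of
(C).
\vspace{.2cm}

Several ingredients are borrowed. The use of the Gauss--Bonnet
formula on faces is classical for networks on the sphere \cite{He},
and Lemma 1.2 is the familiar convex hull property of geodesic nets
(see \cite{NP}). The concurrency criterion for three normals is in
\cite{Tab}. From \cite{Fr} we take the closing conditions for double
triodes and cells, and the plan of perturbing curves of constant
height or width; smaller debts are noted where they occur. No result
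of these papers is assumed.
\vspace{.5cm}

\textbf{1. Strictly convex curves and their normals.}
\vspace{.2cm}

\emph{1.1 The support function.} Let
$\nu(\theta)=(\cos\theta,\sin\theta)$ and $T=\nu'$. We recall some
standard facts \cite{Sch}. The maximum
$p(\theta)=\max_{x\in\mathcal C}\langle x,\nu(\theta)\rangle$ is
attained at a single point $B(\theta)$. Even if $\mathcal C$ has
corners, $p$ is $C^1$ and $B=p\nu+p'T$. So the normal line at
$B(\theta)$ is
$$n(\theta)=\{x:\langle x,T(\theta)\rangle=p'(\theta)\}.\eqno(1.1)$$
If $p$ is piecewise $C^2$, then $B'=rT$. Any $2\pi$-periodic
$p\in C^2$ with $p+p''>0$ is the support function of a smooth curve.
The outer parallel curve at distance $c>0$ has support function
$p+c$, and has no corners.

Given $\theta$, we write $\theta_k=\theta+k\pi/3$ for $k$ mod $6$,
and $B_k,\nu_k,T_k,n_k$, etc.\ for values at $\theta_k$. Note that
$\nu_{k-1}+\nu_{k+1}=\nu_k$ and $\nu_{k+3}=-\nu_k$, and likewise for
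$T$. The \emph{width} and the \emph{height} are
$$b(\theta)=p(\theta_0)+p(\theta_3),\qquad
h(\theta)=p(\theta_0)+p(\theta_2)+p(\theta_4).$$
They have periods $\pi$ and $2\pi/3$, and $h(\theta)$ is the height
of the circumscribed equilateral triangle touching $\mathcal C$ at
$B_0,B_2,B_4$.
\vspace{.2cm}

\emph{1.2 Intersections of normals.} We say that
$B(\theta)-t\nu(\theta)$ has \emph{depth} $t$ on $n(\theta)$. Define
functions $\alpha,\beta,u,v$ of $\theta$ by
$$B_1-B_0=\beta\nu_1-\alpha\nu_0,\qquad
B_2-B_0=v\nu_2-u\nu_0.\eqno(1.2)$$
Thus $n_0\cap n_1$ has depths $\alpha$ and $\beta$ on these two
lines, and $n_0\cap n_2$ has depths $u$ and $v$. If $p$ is piecewise
$C^2$, take inner products with the tangents at the two points and
use $B'=rT$. This shows that $(\alpha,\beta)$ and $(u,v)$ equal
$$\frac2{\sqrt3}\int_0^\gamma
r(\theta+t)\,\big(\cos(\gamma-t),\ \cos t\big)\,dt\eqno(1.3)$$
for $\gamma=\pi/3$ and $\gamma=2\pi/3$, respectively. Existence will
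be derived from the following two conditions.
\begin{itemize}
\item[(U)] $u>0$ and $v>0$ everywhere.
\item[(H)] $\mu>2\delta$, where $\mu=\min_\theta\min\{\alpha,\beta\}$
and $\delta=\max_\theta|\alpha-\beta|$.
\end{itemize}

\textbf{Lemma 1.1.} \emph{Both conditions are stable. Both hold for
all sufficiently distant outer parallel curves of any strictly convex
curve, corners allowed. Also, (U) holds if $r_{\max}\le7r_{\min}$,
and (H) holds if $r_{\max}\le4r_{\min}$.}

\emph{Proof.} By (1.2), the four functions depend continuously on
$p\in C^1$, and adding $c$ to $p$ adds $c$ to each. This proves the
first two claims.

Each weight multiplying $r$ in (1.3), including the factor
$2/\sqrt3$, has integral $1$. For $u$ and $v$ the negative part of
the weight has mass $\kappa=2/\sqrt3-1<1/6$. Hence
$$u,v\ge r_{\min}-\kappa(r_{\max}-r_{\min}),$$
which is positive if $r_{\max}\le7r_{\min}$. For $\alpha$ and $\beta$
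the weights are positive, so $\mu\ge r_{\min}$. Their difference is
$(2/\sqrt3)\sin(t-\pi/6)$, whose positive and negative parts each
have mass $\kappa$. So $\delta\le\kappa(r_{\max}-r_{\min})$, which is
less than $r_{\min}/2$ if $r_{\max}\le4r_{\min}$.\hfill$\square$
\vspace{.2cm}

\emph{1.3 Staying inside the domain.}
\vspace{.2cm}

\textbf{Lemma 1.2.} \emph{Suppose each vertex of a finite
straight-edge graph in the plane either lies on $\mathcal C$ or is
trivalent with angles $2\pi/3$. Then some vertices lie on
$\mathcal C$, and all those of the second kind lie in $D$.}

\emph{Proof.} A vertex of the second kind is interior to the triangle
formed by its neighbors, hence interior to the convex hull $K$ of the
graph. So the extreme points of $K$ lie on $\mathcal C$, and the
interior of $K$ lies in $D$.\hfill$\square$
\vspace{.2cm}

A leg with outward direction $\nu(\theta)$ must have its foot at
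$B(\theta)$. To construct a triode, a double triode or a cell, we
prescribe the directions of the edges and solve for their signed
lengths. If all lengths are positive, the figure is embedded: it is a
point, a segment or a convex hexagon, with legs pointing outward from
its vertices. By Lemma 1.2 it is then a Steiner network in $D$.
\vspace{.5cm}

\textbf{2. Classification of Steiner networks.}
\vspace{.2cm}

\emph{2.1 Faces.} Let $\mathcal N$ be a Steiner network; it has feet
by Lemma 1.2. Cutting $\bar D$ along $\mathcal N$ produces compact
connected planar surfaces with corners, the \emph{faces}. Their
exterior angles are $\pi/3$ at junctions and $\pi/2$ at feet. Suppose
a face $F$ has $j$ corners at junctions, and its boundary includes
$a$ arcs of $\mathcal C$, along which the tangent turns by a total
angle $\phi$. The Gauss--Bonnet formula reads
$$j\frac\pi3+a\pi+\phi=2\pi\chi(F).$$
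The left side is positive, so $\chi(F)=1$ and $F$ is a disk. If
$a\ge1$, then $\phi>0$ by strict convexity. Therefore
$$\mbox{either }\ a=0,\ j=6,\qquad\mbox{or }\ a=1,\ j\le2.\eqno(2.1)$$

In particular, each closed face meets $\mathcal N$ in a connected
set, and so touches just one component of $\mathcal N$. Closed faces
touching different components are disjoint. Since the closed faces
cover the connected set $\bar D$, the network is connected.
\vspace{.2cm}

\emph{2.2 The graph of junctions.} Suppose $\mathcal N$ is not a
chord, and let $G$ be the connected graph left after deleting legs
and feet. Let $xy$ be an edge of $G$, where $x$ carries a leg. This
leg and $xy$ are consecutive sides of a face with $a=1$. By (2.1),
that face has no junction corner besides $x$ and $y$, so its next
side is a leg at $y$. As $G$ is connected, \emph{every junction
carries a leg}. Thus $G$ has degrees at most $2$, and is a cycle or a
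path.

If $G$ is a cycle, the legs lie outside it, since they reach
$\mathcal C$. So $G$ bounds a face, which is an equiangular hexagon
by (2.1). If $G$ is a path, $\mathcal N$ has no cycle, so every face
has $a=1$. Two consecutive edges of $G$ would be consecutive sides of
a face with $j\ge3$. Hence $G$ is a single vertex or a single edge.
We have proved part (A):
\vspace{.2cm}

\textbf{Proposition 2.1.} \emph{Every Steiner network in a strictly
convex domain is a single critical chord, triode, double triode or
hexagonal cell.}
\vspace{.2cm}

The same holds if $\mathcal C$ has corners and the legs are
perpendicular to support lines: prolong the legs to an outer parallel
curve.
\vspace{.5cm}

\textbf{3. Triodes.}
\vspace{.2cm}

\emph{3.1 Existence.} Since $T_0+T_2+T_4=0$, (1.1) shows that
$n_0,n_2,n_4$ are concurrent exactly when $h'(\theta)=0$. The common
point then has depths $u(\theta_0),u(\theta_2),u(\theta_4)$. So there
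is a triode with feet $B_0,B_2,B_4$ if and only if
$$h'(\theta)=0\quad\mbox{and}\quad
u(\theta_0),\,u(\theta_2),\,u(\theta_4)>0.\eqno(3.1)$$
The function $h$ has at least two critical points mod $2\pi/3$, which
gives:
\vspace{.2cm}

\textbf{Proposition 3.1.} \emph{A curve satisfying (U) supports at
least two triodes.}
\vspace{.2cm}

\emph{3.2 Perturbing a curve of constant height.} For $0<\rho<1$
consider the smooth periodic `sawtooth'
$$f_\rho(\theta)=\arg(1-\rho e^{i\theta})
=-\sum_{m\ge1}\frac{\rho^m}m\sin m\theta,\qquad
f_\rho'(\theta)=\frac{\rho(\rho-\cos\theta)}{|1-\rho e^{i\theta}|^2}.$$
Let $I$ be a closed interval of positive length in
$\mathbb R/2\pi\mathbb Z$. If $\rho$ is close to $1$, a translate $f$
of $f_\rho$ has $f'>0$ outside the interior of $I$.

Now let $\mathcal C_0$ be smooth and of constant height, with support
function $p_0$. For small $\epsilon>0$, $p=p_0+\epsilon f$ defines a
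smooth curve with
$h'(\theta)=\epsilon\big(f'(\theta_0)+f'(\theta_2)+f'(\theta_4)\big)$.
This is positive on the compact set where none of
$\theta_0,\theta_2,\theta_4$ is interior to $I$. So $p$ has, stably,
the property
$$h'(\theta)>0\ \mbox{ unless one of }\theta_0,\theta_2,\theta_4
\mbox{ lies in }I.\eqno(3.2)$$
It remains to choose $I$.
\vspace{.2cm}

\textbf{Proposition 3.2.} \emph{Let $\mathcal C_0$ be smooth and of
constant height.}

\emph{(i) It is a limit of smooth curves which stably support
triodes.}

\emph{(ii) If $n_0,n_2,n_4$ meet outside $\mathcal C_0$ for some
$\theta$, it is a limit of smooth curves which, for a suitable $I$,
stably satisfy both (3.2) and $u<0$ on $I$. Curves with these two
properties support no triode.}

\emph{Proof.} (i) On $\mathcal C_0$ the three normals always concur,
so $u(\theta+2\pi/3)=v(\theta)$. By (1.3),
$$u(\theta)+u(\theta+2\pi/3)=\frac2{\sqrt3}\int_0^{2\pi/3}
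r(\theta+t)\cos(t-\pi/3)\,dt>0.$$
Hence the closed set $\{u\le0\}$ and its translates by $\pm2\pi/3$
are pairwise disjoint. They cannot cover the circle, which is
connected. Choose $I$ in the complement of their union. Then
$u(\theta_0),u(\theta_2),u(\theta_4)>0$ for $\theta\in I$, on
$\mathcal C_0$ and on all nearby curves. For a nearby curve
satisfying (3.2), any critical point of $h$ has a translate by a
multiple of $2\pi/3$ in $I$, and this translate satisfies (3.1).

(ii) The three depths of the exterior point are nonzero, and by Lemma
1.2 they are not all positive. So we can choose $I$ with $u<0$ on
$I$, for $\mathcal C_0$ and all nearby curves. Then (3.2) rules out
(3.1).\hfill$\square$
\vspace{.2cm}

\emph{Example 3.1.} Let $p_0=23-10\cos2\theta-\cos4\theta$, a
rescaled `smoothed biangle' of \cite{Fr}. Its height is constant, and
$$r=\tfrac12+30\big(\cos2\theta+\tfrac12\big)^2,\qquad
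u=23-30\cos2\theta+3\cos4\theta.$$
Here we used $u=p(\theta)+\big(p'(\theta)+2p'(\theta_2)\big)/\sqrt3$,
which follows from (1.2). Thus $u<-1$ on $I=\{\cos\theta\ge0.98\}$.
For $f=f_{0.99}$ we have $|f|<2$, $|f'|\le99$ and $|f''|\le9900$, so
adding $10^{-5}f$ changes $r$ and $u$ by less than $0.1$. Therefore
$$p=23-10\cos2\theta-\cos4\theta+10^{-5}\arg(1-0.99e^{i\theta})$$
defines an analytic strictly convex curve which stably supports no
triode.
\vspace{.5cm}

\textbf{4. Double triodes.}
\vspace{.2cm}

\emph{4.1 Existence.} For some $\theta$, the junctions of a double
triode are $P=n_0\cap n_2$ and $Q=n_3\cap n_5$, with $P-Q=d\nu_1$ and
$d>0$. By (1.1),
$$\langle P-Q,T_0\rangle=b'(\theta_0),\qquad
\langle P-Q,T_2\rangle=b'(\theta_2),$$
while $\langle\nu_1,T_0\rangle=-\langle\nu_1,T_2\rangle=\sqrt3/2$. So
the requirement on $P-Q$ is equivalent to
$$y(\theta):=b'(\theta)+b'(\theta+2\pi/3)=0\quad\mbox{and}\quad
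b'(\theta)>0.\eqno(4.1)$$
This condition is the same for all parallel curves. The four legs
have signed lengths $u(\theta_0),v(\theta_0),u(\theta_3),v(\theta_3)$,
so under (U) every solution of (4.1) gives a double triode. The next
argument is essentially Freire's.
\vspace{.2cm}

\textbf{Proposition 4.1.} \emph{If $\mathcal C$ has exactly two
critical chords, and the smaller angle between them exceeds $\pi/3$,
then (4.1) stably has a solution.}

\emph{Proof.} Critical chords occur when $n_0=n_3$, that is, at the
zeros of $b'$ mod $\pi$. After a rotation, $b$ has its minimum at $0$
and its maximum at some $\psi\in(\pi/3,2\pi/3)$, with $b'>0$ on
$(0,\psi)$ and $b'<0$ on $(\psi,\pi)$. Then $y(0)=b'(2\pi/3)<0$ and
$y(\pi/3)=b'(\pi/3)>0$. So $y$ changes sign on a compact subinterval
of $(0,\pi/3)$, on which $b'>0$. Both facts are
stable.\hfill$\square$
\vspace{.2cm}

\emph{4.2 Perturbing a curve of constant width.}
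\vspace{.2cm}

\textbf{Proposition 4.2.} \emph{A smooth curve of constant width is a
limit of smooth curves for which (4.1) stably has a solution, and of
smooth curves for which it stably has none.}

\emph{Proof.} Let $p_0$ be its support function, and take
$p=p_0+\epsilon f$ with $f$ smooth and $\pi$-periodic and
$\epsilon>0$ small. Then $b'=2\epsilon f'$. For $f=\cos2\theta$ there
are exactly two critical chords, at right angles, and Proposition 4.1
applies.

For the second claim we prescribe $y$, as in \cite{Fr}. Let $\eta$ be
a smooth $\pi$-periodic function with mean value $2$, vanishing for
$\pi/6\le|\theta|\le\pi/2$. Put
$$z=2-\sin2\theta-\eta,\qquad
f(\theta)=\int_0^\theta\big(z(t)+z(t+\pi/3)-z(t-\pi/3)\big)\,dt.$$
Since $z$ has period $\pi$ and mean zero, $f$ has period $\pi$, and
$f'(\theta)+f'(\theta+2\pi/3)=2z(\theta)$. Thus $y=4\epsilon z$. At a
zero $\theta$ of $z$ we have $\eta(\theta)>0$, so $|\theta|<\pi/6$
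mod $\pi$ and $\eta(\theta\pm\pi/3)=0$. Hence
$$f'(\theta)=\sin(2\theta-2\pi/3)-\sin(2\theta+2\pi/3)
=-\sqrt3\cos2\theta<0.$$
So the loop $\theta\mapsto(y(\theta),b'(\theta))$ misses the closed
ray $\{0\}\times[0,\infty)$. This excludes (4.1), and is stable by
compactness.\hfill$\square$
\vspace{.2cm}

Since distant outer parallel curves satisfy (U), part (D) follows.
\vspace{.2cm}

\emph{Example 4.1.} Take $\eta=\lambda\exp\big(-1/(2\cos2\theta-1)\big)$
where $\cos2\theta>1/2$ and $\eta=0$ elsewhere, with $\lambda$ chosen
to make the mean equal to $2$. For every $c>\max|f+f''|$, the curve
with support function $c+f$ stably supports no double triode.
\vspace{.5cm}

\textbf{5. Hexagonal cells.}
\vspace{.2cm}

\emph{5.1 The edge lengths of a cell.} For some $\theta$, a cell has
junctions $H_k=B_k-\ell_k\nu_k$ and sides
$H_{k+1}-H_k=s_k\nu_{k+2}=s_k(\nu_{k+1}-\nu_k)$. On the other hand,
(1.2) gives
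$$H_{k+1}-H_k=(\beta_k-\ell_{k+1})\nu_{k+1}-(\alpha_k-\ell_k)\nu_k.$$
So cells correspond exactly to the \emph{positive} solutions of
$$\ell_k+s_k=\alpha_k,\qquad s_k+\ell_{k+1}=\beta_k
\qquad(k\mbox{ mod }6).\eqno(5.1)$$
Eliminating $s_k$ leaves $\ell_{k+1}-\ell_k=\beta_k-\alpha_k$. Hence
real solutions exist if and only if $\sum(\alpha_k-\beta_k)=0$, and
the $\ell_k$ are then determined up to a common additive constant.
Using (1.2), summation by parts and $T_{k-1}+T_{k+1}=T_k$, we find
$$\frac{\sqrt3}2\sum(\alpha_k-\beta_k)
=\sum\langle B_{k+1}-B_k,T_{k+1}-T_k\rangle
=\sum\langle B_k,T_k\rangle=\sum p'(\theta_k).$$
The solvability condition, Freire's `zero holonomy', is therefore
$$h'(\theta)+h'(\theta+\pi/3)=0.\eqno(5.2)$$

\emph{5.2 Existence.}
\vspace{.2cm}

\textbf{Proposition 5.1.} \emph{A curve satisfying (H) supports at
least two one-parameter families of hexagonal cells.}

\emph{Proof.} The function $h(\theta)+h(\theta+\pi/3)$ has period
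$\pi/3$, so (5.2) has at least two solutions mod $\pi/3$. Fix one,
and any $t\in(0,\mu-2\delta)$. Take the solution of (5.1) with
$\min\ell_k=t$, and shift the indices so that $\ell_0=t$. Since
$|\ell_{k+1}-\ell_k|\le\delta$, we have $\ell_k\le t+2\delta<\mu$ for
every $k\ne3$. Each side has an endpoint with index different from
$3$, so one of its two equations in (5.1) shows that
$s_k>0$.\hfill$\square$
\vspace{.2cm}

Lemma 1.1 and Propositions 3.1, 4.1 and 5.1 prove part (B).
\vspace{.2cm}

\emph{5.3 Nonexistence.}
\vspace{.2cm}

\textbf{Proposition 5.2.} \emph{A curve satisfying (3.2), with $u<0$
on $I$, supports no hexagonal cell.}

\emph{Proof.} In a cell, $H_{k+2}-H_k=s_k\nu_{k+2}-s_{k+1}\nu_k$, so
$$B_{k+2}-B_k=(\ell_{k+2}+s_k)\nu_{k+2}-(\ell_k+s_{k+1})\nu_k.$$
By (1.2), $u(\theta_k)=\ell_k+s_{k+1}>0$ for all $k$. Thus no
$\theta_k$ lies in $I$. By (3.2) both terms in (5.2) are then
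positive, a contradiction.\hfill$\square$
\vspace{.2cm}

With Proposition 3.2 this proves part (C), and completes the proof of
the theorem. It also shows that the curve of Example 3.1 stably
supports no hexagonal cell.
\vspace{.2cm}

\emph{Remark 5.1.} Propositions 3.2 and 5.8 of \cite{Fr} also assert
that, under their pinching hypotheses, the auxiliary points used
there lie in $D$ for every $\theta$. We did not need this, but it is
quickly recovered. The function $p-r_{\min}$ has nonnegative radius
of curvature, so it is the support function of a compact convex set,
whose open $r_{\min}$-neighborhood is $D$. Hence all points of depth
in $(0,2r_{\min})$ lie in $D$.

Put $\Delta=r_{\max}-r_{\min}$. The points in the first proposition
have depths $u$ or $v$. By (1.3) these lie in
$[r_{\min}-\kappa\Delta,\,r_{\max}+\kappa\Delta]$, which is contained
in $(0,2r_{\min})$ if $r_{\max}<(1+\sqrt3/2)r_{\min}$. The further
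points in the second have depths $\alpha_0$, $\beta_{-1}$,
$\alpha_0+2b'(\theta)/\sqrt3$ and $\beta_{-1}-2b'(\theta)/\sqrt3$ on
$n(\theta)$. We have $\alpha,\beta\in[r_{\min},r_{\max}]$ and
$|b'(\theta)|=|\int_0^\pi r(\theta+t)\cos t\,dt|\le\Delta$, so all
these depths lie in $(0,2r_{\min})$ if $r_{\max}\le1.4\,r_{\min}$.

\end{document}
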